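# An Optimal Philosopher Inequality for Task Assignment with Reusable Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Bayesian task assignment with reusable agents, no policy can guarantee more than half of the offline optimum. We show that this barrier disappears against the optimal *online* policy. We obtain a $(1-1/e-\varepsilon)$-approximation that allows type-dependent durations, rejections, rejection budgets and monotone submodular rewards. With value queries, the constant is optimal.

The running time is quasi-polynomial in general. It is polynomial for unlimited rejections and a broad class of durations, including geometric durations and single-use agents. The single-use case determines the value-query approximability of Bayesian online submodular allocation, where the best ratio was $1/2+\Omega(1)$. The same method gives a ratio tending to 1 as task capacities grow, and an approximation scheme for divisible items.

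## 1. Model and results

There are $n$ agents and $T$ periods. In period $t$ a task of type $\theta_t$ arrives. Types are independent and have known finite distributions. Let $m\ge T$ be the sum of the support sizes. A type specifies:

- a monotone submodular reward function $f_t:2^{[n]}\to\mathbb R_+$ with $f_t(\emptyset)=0$, given by a value oracle;
- for each agent $i$, an acceptance probability $q_{it}$ and the law of a duration $C\in\{1,2,\dots\}$, with survival function $\sigma_{it}(\ell)=\Pr[C>\ell]$.

After seeing $\theta_t$, a policy assigns a set $S$ of available agents and earns $f_t(S)$. Each assigned agent independently accepts with probability $q_{it}$, and then returns at time $t+C$. Otherwise she rejects and is available at $t+1$, unless this is her $\Delta_i$-th rejection, in which case she leaves. Here $\Delta_i\in\{1,2,\dots,\infty\}$.

Let $\mathrm{OPT}$ be the expected reward of the best online policy with unlimited computation. An efficient approximation of $\mathrm{OPT}$ is called a *philosopher inequality* [5, 6].

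The model of Sumita et al. [1] is the case where $f_t(S)$ sums the $b_t$ largest expected profits in $S$, for a task capacity $b_t$. A policy for our model runs in theirs by assigning only the best $b_t$ agents of $S$ and simulating the outcomes of the others. Taking $q=1$ and $C=T$ gives online combinatorial allocation of single-use items.

### Previous results

To our knowledge, the best efficient guarantees against $\mathrm{OPT}$ were as follows.

| Setting | Previous ratio | This paper |
|---|---|---|
| Reusable agents, unlimited rejections | $1/2$ [1–4] | $1-1/e-\varepsilon$ |
| Reusable agents, budgets at most $\Delta$ | $\Delta/(3\Delta-1)$ [1] | $1-1/e-\varepsilon$ |
| Single-use agents, task capacities, rejections | $0.5115$ [7] | $1-1/e-\varepsilon$ |
| Single-use agents, submodular rewards | $1/2+\Omega(1)$, with demand queries [8] | $1-1/e-\varepsilon$, with value queries |
| Divisible items, concave diminishing returns | $2/3$ [9] | $1-\varepsilon$ |

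The previous results run in polynomial time. Ours do in the last three rows, and in the first row under the condition below. Otherwise ours run in quasi-polynomial time.

For single-use agents and unit-capacity tasks, the better ratio $0.678$ is known [6]. Recent results for adversarial arrivals [17, 18] require rewards and durations that do not depend on the task, so they do not apply here.

### New results

Let $H_i$ be agent $i$'s largest hazard rate, that is, the least $H\ge0$ such that $\sigma_{it}(\ell+1)\ge(1-H)\sigma_{it}(\ell)$ for all periods, all types and all $0\le\ell\le T-2$. Let $\bar\sigma_i(\ell)$ be the maximum of $\sigma_{it}(\ell)$ over periods and types. Define
$$\mu_i=\sum_{\ell=0}^{T-1}\bar\sigma_i(\ell),\qquad \kappa=\max\{2,\ \max_i H_i\mu_i\}\le\max\{2,T\}.$$

**Theorem 1.** For every $\varepsilon\in(0,1/2)$ there is a randomized online policy with expected reward at least $(1-1/e-\varepsilon)\,\mathrm{OPT}$. It uses $\mathrm{poly}(n)\,(m/\varepsilon)^{O(M)}$ arithmetic operations and value queries, where

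- **(a)** $M=O(\varepsilon^{-2}\log(\kappa/\varepsilon))$ if every $\Delta_i=\infty$;
- **(b)** $M=O(\varepsilon^{-6}\log^3(T/\varepsilon))$ for arbitrary budgets.

For fixed $\varepsilon$, case (a) is polynomial whenever $\kappa=O(1)$. With arbitrary acceptance probabilities, this covers:

- single-use agents, for whom $H_i=0$;
- geometric durations whose rates, for each agent, lie within a constant factor of each other;
- durations $\lceil sZ\rceil$, where $Z$ has a fixed law with finite mean and bounded hazard rate (such as Erlang or lognormal), and each agent's scales $s$ lie within a constant factor;
- arbitrary durations bounded by a constant.

**The constant is optimal.** With deterministic types and single-use agents, the problem is offline submodular welfare maximization. There, for any fixed $\varepsilon>0$, ratio $1-1/e+\varepsilon$ requires exponentially many value queries [10].

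**Theorem 2.**

1. In the model of [1], if every task has capacity at least $b$, then ratio $1-b^be^{-b}/b!-\varepsilon\ \ge\ 1-1/\sqrt{2\pi b}-\varepsilon$ is achievable within the time bounds of Theorem 1.
2. Suppose items are single-use and divisible, and each $f_t:[0,1]^n\to\mathbb R_+$ is normalized, monotone, concave and has diminishing returns. Given subroutines for concave maximization and derivatives, the optimal online policy can be approximated within $1-\varepsilon$ in polynomial time for fixed $\varepsilon$.

### Approach

Earlier philosopher inequalities round a small program whose constraints hold in expectation over past types. We require the constraints in *every* scenario. Agents can then be rounded independently, whatever their durations.

This program is exponentially large. We run a few rounds of a pricing procedure on it and evaluate each round only where needed, by recursive simulation. The cost is exponential in the number of rounds, so the main task is to keep that number small. Two ideas do this. A small *base plan* bounds all later marginal rewards. A pricing lemma then controls overload even when one round selects unboundedly many tasks.

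Recursive simulation of gradient methods is due to Zhang and Jaillet [11] and Cetin, Chen and Goldberg [12]. They obtain additive error $O(\varepsilon T)$ for normalized problems, which need not give any multiplicative guarantee here. We also use continuous greedy [13], Feldman's distorted objective [14], and exponential potentials for packing [15].

Throughout, $\delta=\varepsilon/100$. Put $\gamma=\delta^3/(2\kappa)$ in case (a) and $\gamma=\delta/T$ in case (b).

## 2. Fractional plans

### 2.1 Submodularity

Let $F_t(z)$ be the expected value of $f_t$ on a set that contains each $i$ independently with probability $z_i$.

A *coin* $(i,p)$ independently adds agent $i$ to a random set $R$ with probability $p$. Given some coins, the *marginal* of $i$ is $w_i=\mathbb E[f_t(R\cup\{i\})-f_t(R)]$. Appending the coin $(i,p)$ raises $\mathbb E f_t(R)$ by $pw_i$, which we call its *gain*. We use four standard facts.

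- **(S1)** Adding coins never increases a marginal.
- **(S2)** For every set $O$, we have $f_t(O)\le\mathbb E f_t(R)+\sum_{i\in O}w_i$.
- **(S3)** Keep some coins from a sequence and let $\lambda\in[0,1]$. Let $z_i\le1$ be $\lambda$ times the total probability of $i$'s kept coins. Then $F_t(z)$ is at least $\lambda$ times the total gain of the kept coins.
- **(S4)** If a random subset $O'\subseteq O$ contains each element with probability at least $\lambda$, then $\mathbb E f_t(O')\ge\lambda f_t(O)$. In particular, $F_t(\lambda z)\ge\lambda F_t(z)$.

For (S3), use only the kept coins, scaled by $\lambda$. Their marginals are at least the original ones, and their inclusion probabilities are at most $z$. Fact (S4) follows by ordering $O$ and comparing marginals.

### 2.2 Plans

Consider the following *counter model*. Agent $i$ has modes $0,\dots,L_i-1$. Each rejection advances her mode with probability $\alpha_i$, and she leaves on reaching $L_i$. Unlimited rejections correspond to $(L_i,\alpha_i)=(1,0)$, and a budget $\Delta_i$ corresponds to $(\Delta_i,1)$.

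We omit the index $i$ when discussing one agent. Put
$$a_t(t)=1,\qquad a_t(u)=q_t\sigma_t(u-t)\ \ (u>t),\qquad g_t=\alpha(1-q_t).$$

A *scenario* consists of the types and the random seeds used for planning. It does not include the agents' actual outcomes. Let $\mathcal F_t$ be the information in the scenario through period $t$.

A *plan* gives $\mathcal F_t$-measurable numbers $x_{t,k}\ge0$ for each agent, period and mode. Write $x_t=\sum_kx_{t,k}$ and $x_{t,-1}=0$. The plan is *feasible* if each agent has constants $\rho_k\ge0$ with $\sum_k\rho_k\le1$ such that, in every scenario,
$$\sum_{t\le u}a_t(u)\,x_{t,k}+\sum_{t<u}g_t\,(x_{t,k}-x_{t,k-1})\le\rho_k\qquad\text{for all }u,k.\tag{1}$$

**Lemma 3.** In the counter model, a feasible plan $x$ can be implemented with expected reward $\sum_t\mathbb E F_t((x_{it})_i)$.

Conversely, for any policy,
$$x^*_{t,k}=\Pr[\text{assigned at $t$ in mode }k\mid\theta_1,\dots,\theta_t]$$
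satisfies (1) with $\rho_k=\mathbf 1[k=0]$. For $x^*$, the positive terms of (1) sum to at most 1, as do the absolute values of the negative terms.

*Proof.* Condition on the scenario. Suppose the agent starts in mode $k$ with probability $\rho_k$ and has assignment probabilities $x$ before $u$. She is then available in mode $k$ at time $u$ with probability
$$P_{u,k}=\rho_k+\sum_{t<u}g_tx_{t,k-1}-\sum_{t<u}(a_t(u)+g_t)\,x_{t,k}.$$
Constraint (1) says exactly that $x_{u,k}\le P_{u,k}$.

To implement $x$, draw the initial mode from $\rho$, leaving the agent unused with the remaining probability. A positive initial mode only retires her earlier. When she is available in mode $k$ at $u$, assign her with probability $x_{u,k}/P_{u,k}$. Given the scenario, the agents evolve independently, which gives the stated reward.

For the converse, future types do not affect a policy's past, so the same formula holds for $x^*$. The positive terms of (1) are probabilities of disjoint events. The negative terms sum in absolute value to the probability of having entered mode $k$. ∎

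### 2.3 Compressing large budgets

In case (b), let $L_0=\lceil4\delta^{-2}\ln(2/(\delta\gamma))\rceil$. For an agent with $2L_0<\Delta_i<\infty$, use $L_i=L_0$ and $\alpha_i=(1+\delta)L_0/\Delta_i$. Model every other agent exactly. Let $L=\max_iL_i$, so $L=1$ in case (a) and $L\le2L_0$ in case (b).

**Lemma 4.** The counter model has a policy of value $\mathrm{OPT}'\ge(1-3\delta)\mathrm{OPT}$. In case (b), a feasible plan with all $x_{it}\ge\gamma/2$ can be implemented in the original model with at least $1-\delta$ times its value.

*Proof.* Simulate the optimal policy. Make each of its assignments independently with probability $1-2\delta$, provided the agent's counter has not expired. Simulate the outcomes of skipped assignments.

Condition on the optimal policy's trajectory. A compressed agent has at most $\Delta_i$ rejections, so her counter is dominated by a binomial variable of mean $(1-2\delta)(1+\delta)L_0\le(1-\delta)L_0$. By a Chernoff bound, it expires with probability at most $e^{-\delta^2L_0/4}\le\delta$. Each assignment therefore survives with probability at least $1-3\delta$, and (S4) proves the first claim.

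For the second claim, run the counter model and omit agents who have already had $\Delta_i$ rejections. An omission requires fewer than $L_0$ advances in the first $\Delta_i$ rejections. The mean number of advances is $(1+\delta)L_0$, so given the scenario this has probability at most $e^{-\delta^2L_0/4}\le\delta\gamma/2$. Agents are thus assigned independently with probabilities at least $(1-\delta)x_{it}$. Apply (S4). ∎

From now on, $x^*$ is the plan of the policy of value $\mathrm{OPT}'$. It is used only in the analysis.

## 3. A pricing lemma

Set
$$\zeta=\frac{\delta}{L},\qquad\eta=\frac{\zeta}{72},\qquad K=\frac8\zeta,\qquad\beta=\frac{\delta\gamma^2}{5ML},$$
where $M$ is the least positive integer with $M\ge288\,\zeta^{-2}\ln(K/\beta)$. Then $M=O(\zeta^{-2}\log(1/(\zeta\gamma)))$, which gives the bounds in Theorem 1. Also $\eta M\ge1$ and $2/M\le\delta$. Define
$$\psi(z)=\min\{\beta e^z,K\},\qquad\Psi(z)=\int_{-\infty}^z\psi,\qquad\mathrm{pen}(v)=\frac{4v}{\zeta}\,\mathbf 1[v\ge\zeta].$$

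This section is deterministic and concerns one agent. In each round $r=1,\dots,M$, she passes through $t=1,\dots,T$ and chooses a vector $X^r_t=(X^r_{t,k})_k\ge0$ with $\sum_kX^r_{t,k}\le1$.

A *test* consists of an interval $J$ of rounds, in which it is *active*, and an inequality $\sum_tA_t\cdot x_t\le\rho$. Here dot products are over modes, $A_t$ has entries in $[-1,1]$, and $\rho\ge0$. We require
$$\sum_tA_t\cdot x^*_t\le\rho,\qquad\sum_t|A_t|\cdot x^*_t\le2,\tag{2}$$
where absolute values are entrywise. The *violation* of the test is
$$v=\frac1M\sum_{r\in J}\Big(\sum_tA_t\cdot X^r_t-\rho\Big).$$

The test keeps a level $z$, initially 0. At the start of each active round, $z$ decreases by $\eta(\rho+18\eta)$. At step $t$ of that round, the test quotes the price vector
$$\pi^r_t=\psi(z)\,(A_t+9\eta|A_t|),$$
and then $z$ increases by $\eta A_t\cdot X^r_t$. In inactive rounds its price is zero.

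**Lemma 5.** For any choices $X$,
$$\frac1M\sum_{r,t}\pi^r_t\cdot(X^r_t-x^*_t)\ \ge\ \mathrm{pen}(v)-\beta\,\mathbf 1[J\neq\emptyset].$$

*Proof.* Assume $J\ne\emptyset$. The function $\ln\psi$ is nondecreasing and 1-Lipschitz. Hence, for $|d|\le1$,
$$\Psi(z+\eta d)-\Psi(z)\le\eta\psi(z)(d+\eta|d|),\qquad|\psi(z+\eta d)-\psi(z)|\le2\eta|d|\,\psi(z).\tag{3}$$

Fix an active round. Let $\lambda_t$ be the value of $\psi(z)$ used at step $t$, and let $Q=\sum_t\lambda_t\,|A_t|\cdot X^r_t$. Let $U$ be the change in $\Psi(z)$ during steps $1,\dots,T$. The first inequality in (3) gives
$$\sum_t\pi^r_t\cdot X^r_t\ge U/\eta+8\eta Q.$$
The second gives $|\lambda_t-\lambda_1|\le2\eta Q$ for every $t$. By (2) and $9\eta\le1$,
$$\sum_t\pi^r_t\cdot x^*_t\le\lambda_1(\rho+18\eta)+8\eta Q.$$
On subtracting, the terms in $Q$ cancel, however large $Q$ is.

The decrease at the start of the round lowers $\Psi$ by at least $\eta\lambda_1(\rho+18\eta)$. So $\sum_t\pi^r_t\cdot(X^r_t-x^*_t)$ is at least $1/\eta$ times the change in $\Psi$ over the whole round. Summing over rounds, the left side of the lemma is at least
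$$\frac{\Psi(z_{\rm end})-\beta}{\eta M}.$$

Finally, $z_{\rm end}\ge\eta M(v-\zeta/4)$, and $\psi(z)=K$ for $z\ge\eta M\zeta/4$ by the choice of $M$. If $v\ge\zeta$, then
$$\Psi(z_{\rm end})\ge K\eta M(v-\zeta/2)\ge\eta M\,\mathrm{pen}(v).$$
Otherwise use $\Psi\ge0$. Since $\eta M\ge1$, the lemma follows. ∎

## 4. The algorithm

We first assume that marginals can be computed exactly. Section 5.3 removes this assumption.

### Step 1: the base plan

For each agent, split $[T]$ into consecutive *cells* of length $h$, the last possibly shorter. In case (a), take $h=\min\{T,1+\lfloor\delta/H_i\rfloor\}$, with $h=T$ if $H_i=0$. In case (b), take $h=1$.

We construct numbers $y_{it}$, depending only on $\theta_t$, for $i=1,\dots,n$ in order. Let $W_{it}(\theta_t)$ be the marginal of $i$ given the coins $(j,y_{jt})$ for $j<i$. For each cell $I$ of agent $i$, solve the fractional knapsack problem
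$$\max\ \sum_{t\in I}\mathbb E[W_ty_t]\quad\text{subject to}\quad0\le y_t(\theta_t)\le\gamma,\qquad\sum_{t\in I}\mathbb E[q_ty_t]\le\gamma.\tag{4}$$
By linear programming duality, there is $\tau_I\ge0$ for which its value is $\gamma V_I$, where
$$e_t=(W_t-\tau_Iq_t)^+,\qquad V_I=\tau_I+\sum_{t\in I}\mathbb Ee_t.$$
In case (b), take the optimal solution $y_t=\gamma$ and $\tau_I=0$.

Let $V$ be the sum of $V_I$ over all agents and cells, and let $G^0=\sum_t\mathbb EF_t((y_{it})_i)$. Adding the gains of the base coins gives
$$\gamma V=G^0.\tag{5}$$
We will also use $W_t\le\tau_Iq_t+e_t$ for $t\in I$.

### Step 2: the tests

Each test has a *date* $u$ and a *weight* $s\ge0$. The test involves only periods up to $u$, and its weight depends only on $\theta_u$.

**Case (a).** There is one mode. Write $\ell_t(x)=\sum_{t'<t}a_{t'}(t)x_{t'}$, so that (1) reads $x_t+\ell_t(x)\le1$. For a cell $I$ with last period $u$, put
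$$\Lambda_I(x)=\sum_{t\le u}q_t\sigma_t(u-t)\,x_t.$$
Since $(1-H_i)^{h-1}\ge1-\delta$, every $x\ge0$ satisfies
$$(1-\delta)\,\ell_t(x)\le\Lambda_I(x)\ \ (t\in I),\qquad(1-\delta)\sum_{t\in I}q_tx_t\le\Lambda_I(x).\tag{6}$$
Each agent has two kinds of tests.

- *Cell tests.* For each cell $I$ and each $r\in[M]$, test $\Lambda_I(x)\le1$ in rounds $1,\dots,r$, with weight $V_I$.
- *Period tests.* Let $r_t$ be the first round with $\sum_{r\le r_t}X^r_t\ge1$, or $M$ if there is none. Test $x_t+\ell_t(x)\le1$ in rounds $r_t+1,\dots,M$, with weight $W_t$.

**Case (b).** Test each constraint $(u,k)$ of (1), with right side $\mathbf 1[k=0]$, in all rounds. Its weight is $W_u+\sum_t\mathbb EW_t$.

By Lemma 3, all tests satisfy (2). Whether a test is active in round $r$ is determined by earlier rounds.

### Step 3: the rounds

Let $\xi_{r,t}$ be independent random seeds, revealed in period $t$. We define $X^r_{it}$ by induction on $r$ and then on $t$. It will depend only on types through period $t$ and on seeds $\xi_{r',t'}$ with $r'\le r$ and $t'\le t$.

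Let $\Pi^r_{it}$ be the weighted sum of the prices quoted by agent $i$'s tests at step $(r,t)$. It depends on the future, since earlier rounds cover all periods. Define
$$p^r_{it}=\mathbb E[\Pi^r_{it}\mid\mathcal F_t].$$

We compute an estimate $\hat p^r_{it}$ using $\xi_{r,t}$. Tests dated at most $t$ are evaluated exactly. For each $u>t$ and each possible type $\theta$ at $u$, draw
$$N=\Big\lceil\big(2KTL^2(T+M)/(\delta\gamma)\big)^2\Big\rceil$$
independent continuations of the types and earlier-round seeds, conditioned on $\theta_u=\theta$. Run rounds $1,\dots,r-1$ on each continuation. Together with the known round-$r$ choices before $t$, this determines the prices of the tests dated $u$. Average their weighted prices over the continuations, and sum over $(u,\theta)$ with coefficients $\Pr[\theta_u=\theta]$.

Each period has a sequence of coins, starting with the base coins $(i,y_{it})$. Put $c_r=(1+1/M)^{r-1-M}$. At step $(r,t)$, process the agents in order:

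> Let $w^r_{it}$ be the current marginal of $i$, and let $k$ minimize $\hat p^r_{it,k}$. If $c_rw^r_{it}\ge\hat p^r_{it,k}$, set $X^r_{it,k}=1$ and append the coin $(i,1/M)$. All other entries of $X^r_{it}$ are zero.

In period $t$, the online policy computes $X^1_t,\dots,X^M_t$ and their average $\bar x_t$.

### Step 4: repair

**Case (a).** Let $\mathrm{Bad}_t$ be the event that, for some $r$,
$$\frac1M\sum_{r'\le r}\ell_t(X^{r'})>\frac rM+3\delta.$$
Drop $\bar x_t$ if $\mathrm{Bad}_t$ occurs or the period test of $t$ has violation at least $\delta$. Drop $y_t$ if $\ell_t(y)>\delta$.

**Case (b).** Let $u$ be the first date at which one of the agent's tests has violation at least $\zeta$. Drop $\bar x_t$ for all $t\ge u$. Keep the whole base plan, in mode 0.

These rules are online, and they do not affect Step 3. The policy implements
$$\tilde x=\frac{\text{kept }y+\text{kept }\bar x}{1+7\delta}$$
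by Lemmas 3 and 4.

**Running time.** Let $\mathrm{Time}(r)$ be the cost of computing rounds $1,\dots,r$ along one path. Then
$$\mathrm{Time}(r)\le(1+TmN)\,\mathrm{Time}(r-1)+\mathrm{poly}(n,m,M,N).$$
Since $M$ and $N$ are polynomial in $m/\varepsilon$, the total is $\mathrm{poly}(n)(m/\varepsilon)^{O(M)}$.

## 5. Proof of Theorem 1

Define
$$D_r=\sum_{i,t}\mathbb E\big[\hat p^r_{it}\cdot(X^r_{it}-x^*_{it})\big],\qquad D=\frac1M\sum_rD_r,$$
$$\mathrm{Loss}=\sum_{i,t}\mathbb E\big[W_{it}\,\bar x_{it}\,\mathbf 1[\bar x_{it}\text{ is dropped}]\big].$$

### 5.1 Prices pay for the repair

The next lemma does not use the greedy rule. It holds for any choices $X^r_{it}$, including fractional ones, that have the dependence specified in Step 3.

**Lemma 6.**

1. The plan $\tilde x$ is feasible.
2. Each $y_{it}$ is dropped with probability at most $\delta$, independently of $\theta_t$.
3. $\mathrm{Loss}\le D+2\delta\gamma V$.

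*Proof of 1.* If a plan is zero in period $u$, the left side of (1) at $u$ is at most its value at $u-1$. So for the kept part of $\bar x$, or of $y$, it suffices to check kept periods.

In case (a), suppose $\bar x_t$ is kept. The first $r_t$ rounds contribute at most $2/M$ to $\bar x_t$. Splitting the rounds at $r_t$ gives
$$\bar x_t+\ell_t(\bar x)\le\frac2M+\Big(\frac{r_t}M+3\delta\Big)+\Big(\frac{M-r_t}M+\delta\Big)\le1+5\delta.$$
Dropping earlier entries only lowers this load. The kept base plan adds at most $\delta+\gamma\le2\delta$.

In case (b), the kept part of $\bar x$ violates each constraint by at most $\zeta$. The base plan adds at most $T\gamma=\delta$ in mode 0 and nothing positive in other modes. Thus (1) holds with $\rho_k=(1+\delta)\mathbf 1[k=0]+\zeta$, and these numbers sum to at most $1+2\delta$.

In both cases, division by $1+7\delta$ gives feasibility.

*Proof of 2.* Only case (a) needs proof. The quantity $\ell_t(y)$ depends only on earlier types. Apply the constraint in (4) to each cell, and use that $\bar\sigma_i$ is nonincreasing:
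$$\mathbb E\,\ell_t(y)\le\gamma\Big(2+\sum_{j\ge1:\,jh<T}\bar\sigma_i(jh)\Big)\le\gamma\Big(2+\frac{\mu_i}h\Big)\le\frac{2\gamma\kappa}\delta=\delta^2.$$
Markov's inequality proves the claim.

*Proof of 3.* First we bound the sampling error. The expected weights of all tests sum to at most $L(T+M)V$, because $\mathbb EW_t\le V_I$ for $t\in I$. Each unweighted price has entries in $[-2K,2K]$. Hence, in every round,
$$\sum_{i,t,k}\mathbb E\big|\hat p^r_{it,k}-p^r_{it,k}\big|\le TL\cdot\frac{2K}{\sqrt N}\cdot L(T+M)V\le\delta\gamma V.$$

Both $X^r_{it}$ and $x^*_{it}$ are $\mathcal F_t$-measurable. So replacing $p^r_{it}$ by $\Pi^r_{it}$ does not change $\mathbb E[p^r_{it}\cdot(X^r_{it}-x^*_{it})]$. Applying Lemma 5 to every test in every scenario yields
$$D\ge\mathrm{Pen}-\beta\,\mathrm{Act}-\delta\gamma V,$$
where
$$\mathrm{Pen}=\sum_{\rm tests}\mathbb E[s\,\mathrm{pen}(v)],\qquad\mathrm{Act}=\sum_{\rm tests}\mathbb E\big[s\,\mathbf 1[J\ne\emptyset]\big].$$
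It remains to show that
$$\mathrm{Loss}+\beta\,\mathrm{Act}\le\mathrm{Pen}+\delta\gamma V.\tag{7}$$

In case (b), the event that dropping begins at $u$ is $\mathcal F_u$-measurable. By independence of the types, the conditional expected loss is then at most $W_u+\sum_t\mathbb EW_t$. This is the weight of a test with $\mathrm{pen}(v)\ge1$, so $\mathrm{Loss}\le\mathrm{Pen}$. Also $\beta\,\mathrm{Act}\le\beta L(T+1)V\le\delta\gamma V$.

In case (a), we have $\zeta=\delta$. A drop caused by a period test loses at most $W_t$, which that test's term in $\mathrm{Pen}$ covers.

For the other drops, let $v_I$ be the largest violation among the tests of cell $I$, and put $P_{\rm cell}=\sum_{i,I}V_I\,\mathbb E\,\mathrm{pen}(v_I)$. This is at most the contribution of the cell tests to $\mathrm{Pen}$.

If $\mathrm{Bad}_t$ occurs for some $t\in I$, then (6) gives $v_I\ge\delta$, because $(1-\delta)(r/M+3\delta)\ge r/M+\delta$. Also by (6),
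$$\sum_{t\in I}q_t\bar x_t\le2(1+v_I).\tag{8}$$
The event $\mathrm{Bad}_t$ is independent of $\theta_t$, and hence of $e_t$. Using $W_t\le\tau_Iq_t+e_t$, the expected loss from these events in cell $I$ is at most
$$\mathbb E\Big[\Big(2\tau_I(1+v_I)+\sum_{t\in I}\mathbb Ee_t\Big)\mathbf 1[v_I\ge\delta]\Big]\le\tfrac34V_I\,\mathbb E\,\mathrm{pen}(v_I).$$
Here we used $2(1+v)\le3v/\delta$ for $v\ge\delta$.

Finally, the cell tests have total weight $MV$. A period test becomes active only if $M\bar x_t\ge1$. By (8), the active period tests of cell $I$ have total weight at most
$$\sum_{t\in I}e_t+M\tau_I\sum_{t\in I}q_t\bar x_t\le\sum_{t\in I}e_t+M\tau_I\big(3+\mathrm{pen}(v_I)\big).$$
Thus $\beta\,\mathrm{Act}\le5\beta MV+\beta MP_{\rm cell}\le\delta\gamma V+\tfrac14P_{\rm cell}$. Adding these bounds proves (7). ∎

### 5.2 The reward

Let $G^r$ be the expected total gain of all coins after round $r$, summed over periods. Then
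$$M(G^r-G^{r-1})=\sum_{i,t,k}\mathbb E[w^r_{it}X^r_{it,k}].$$
By (S1), the marginal of $i$ at the end of round $r$ is at most $w^r_{it}$. Apply (S2) to the set assigned by the benchmark policy, which is independent of our seeds given the types:
$$\sum_{i,t,k}\mathbb E[w^r_{it}x^*_{it,k}]\ge\mathrm{OPT}'-G^r.$$

The greedy rule maximizes $\sum_k(c_rw^r_{it}-\hat p^r_{it,k})X_k$ over $X\ge0$ with $\sum_kX_k\le1$. Since $x^*_{it}$ is a candidate,
$$c_r\big[M(G^r-G^{r-1})+G^r-\mathrm{OPT}'\big]\ge D_r.$$
Dividing by $M$ and using $c_{r+1}=c_r(1+1/M)$ gives
$$c_{r+1}G^r-c_rG^{r-1}\ge(c_{r+1}-c_r)\,\mathrm{OPT}'+D_r/M.$$
This telescopes, with $c_{M+1}=1$, to
$$G^M\ge(1-c_1)\,\mathrm{OPT}'+c_1G^0+D,\qquad\text{where }\ \frac1e\le c_1\le\frac1e+\frac1M.\tag{9}$$

By (S1), $w^r_{it}\le W_{it}$. So the dropped round coins have expected total gain at most $\mathrm{Loss}$, which is at most $D+2\delta G^0$ by Lemma 6 and (5). The gain of a base coin depends only on $\theta_t$, so the dropped base coins have expected total gain at most $\delta G^0$.

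By (9), the kept coins have expected total gain at least
$$(1-c_1)\,\mathrm{OPT}'+(c_1-3\delta)G^0\ge(1-c_1)\,\mathrm{OPT}'.$$
Now apply (S3) with $\lambda=1/(1+7\delta)$, followed by Lemmas 3 and 4. In case (b), the base plan ensures $\tilde x_{it}\ge\gamma/2$, as Lemma 4 requires. The expected reward is at least
$$\frac{(1-\delta)(1-3\delta)}{1+7\delta}\Big(1-\frac1e-\frac1M\Big)\mathrm{OPT}\ge\Big(1-\frac1e-12\delta\Big)\mathrm{OPT}.$$

### 5.3 Value queries

A marginal of $i$ is the mean of a random variable in $[0,f_t(\{i\})]$ that we can sample. Also $\mathbb Ef_t(\{i\})\le\mathrm{OPT}$ for all $i$ and $t$. Put $\chi=\delta/(nT)$.

In Step 1, Hoeffding's inequality shows that polynomially many samples give estimates with $W\le\hat W\le W+\chi f_t(\{i\})$ for all agents, periods and types, with probability at least $1-\delta$. Condition on such estimates, and use $\hat W$ in (4), in the test weights and in $\mathrm{Loss}$. Lemma 6 is unchanged, $\hat W$ still bounds all later marginals, and (5) becomes $\gamma V\le G^0+\delta\,\mathrm{OPT}$.

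In Step 3, use $\xi_{r,t}$ to estimate $w^r_{it}$ with expected absolute error at most $\chi f_t(\{i\})$. This costs at most $\delta\,\mathrm{OPT}$ in the greedy inequality of each round, and hence at most $\delta\,\mathrm{OPT}$ in (9).

These changes lose at most $3\delta\,\mathrm{OPT}$ in total, and the sampling is not recursive. Since $15\delta<\varepsilon$, Theorem 1 follows. ∎

## 6. Proof of Theorem 2

Let $f_t:[0,1]^n\to\mathbb R_+$ be normalized, monotone and concave. Diminishing returns means that $f_t(z+d)-f_t(z)$ is nonincreasing in $z$ for every $d\ge0$. Extend $f_t$ to $\mathbb R^n_+$ by capping each coordinate at 1, which preserves these properties.

Let $x^*$ be a benchmark plan satisfying (2) for all our tests, and let $B=\sum_t\mathbb Ef_t(x^*_t)$. We construct a feasible plan of value at least $(1-11\delta)B$ by changing two steps.

**The base plan.** In (4), maximize the expected increase in $\sum_{t\in I}f_t$ obtained by adding $y_{it}$ to the base entries of earlier agents. Let $\tau_I$ be the multiplier of the last constraint. Let $W_{it}$ be the right derivative in coordinate $i$ at the optimum, and define $e_t$ and $V_I$ as before. In case (b), again take $y_t=\gamma$ and $\tau_I=0$.

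By optimality, $e_t>0$ implies $y_t=\gamma$. Also, if $y_t>0$, then the left derivative is at least $\max\{\tau_Iq_t,W_t\}$. Concavity shows that the increase in $f_t$ is at least $\tau_Iq_ty_t+\gamma e_t$. By complementary slackness,
$$\gamma V\le G^0:=\sum_t\mathbb Ef_t(y_t).$$

**The rounds.** At step $(r,t)$, choose all agents' vectors jointly to maximize
$$f_t\Big(y_t+\big(\textstyle\sum_kX_{i,k}\big)_i\Big)-\sum_i\hat p^r_{it}\cdot X_i$$
over $X_i\ge0$ with $\sum_kX_{i,k}\le1$. Compare with $x^*$, average over rounds, and use monotonicity and concavity. This gives
$$\sum_t\mathbb Ef_t(y_t+\bar x_t)\ge B+D.$$

**The repair.** Lemma 6 applies unchanged. By diminishing returns, dropping entries of $\bar x$ costs at most $\mathrm{Loss}\le D+2\delta G^0$. Dropping base entries costs at most the sum of their original increases, whose expectation is at most $\delta G^0$.

So the value $Z$ of the kept entries satisfies $Z\ge B-3\delta G^0$. The kept base entries alone give $Z\ge(1-\delta)G^0$, and hence $Z\ge B/(1+4\delta)$. By concavity, $\tilde x$ has value at least $Z/(1+7\delta)\ge(1-11\delta)B$.

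**Part 2.** For divisible single-use items, (1) says that each item's total allocation is at most 1. Feasible plans are exactly the online policies, and $\kappa=2$. Take $x^*$ to be the optimal policy.

**Part 1.** Let $\omega_{it}$ be the expected profit of assigning $i$ at $t$, and define
$$\bar f_t(z)=\int_0^\infty\min\Big\{b_t,\sum_{i:\,\omega_{it}>s}z_i\Big\}\,ds.$$
This function is normalized, monotone and concave, has diminishing returns, and agrees with $f_t$ on sets. For it, the maximizations above are linear programs. Jensen's inequality gives $B\ge\mathrm{OPT}'$ for the benchmark plan of Lemma 4.

For any sum $Y$ of independent Bernoulli variables, Yan [16] proves
$$\mathbb E\min\{b,Y\}\ge\Big(1-\frac{b^be^{-b}}{b!}\Big)\min\{b,\mathbb EY\}.$$
The factor increases with $b$. Integrating over $s$ gives $F_t\ge(1-b^be^{-b}/b!)\,\bar f_t$. Construct $\tilde x$ for the functions $\bar f_t$ and implement it by Lemmas 3 and 4. ∎

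## 7. What remains open

The exponents are large, so these results concern approximability and do not give a practical algorithm. We do not know whether polynomial time is possible for arbitrary durations or for general rejection budgets. The optimality of $1-1/e$ is for submodular rewards with value queries, and better constants may be possible for the linear rewards of [1].
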